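\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\dom}{{\rm dom\,}}
\newcommand{\cl}{{\rm cl}}
\newcommand{\init}{{\rm in}}
\newcommand{\argmax}{\arg\max}
\newcommand{\Mn}{M$^{\natural}$}

\title{Exchange in Small Coalitions for\\
\Mn-concave Functions and Valuated Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let items be divided among agents whose valuations are \Mn-concave
(gross substitutes) and come in $t$ types.
We prove that every allocation can be turned into any optimal one,
without ever lowering the welfare,
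by trades among at most $\max\{3,2t\}$ agents at a time.
The bound does not depend on the numbers of agents and items,
and it is best possible for every $t\ge 2$.
The proof shows that the multiple exchange property
can confine an augmenting path to two agents of each type.
As a consequence, the initial ideal of the toric ideal of a matroid
with respect to any valuation of that matroid is generated in degree at most three.
\end{abstract}

\section{Introduction}
\label{SCintro}

The multiple exchange theorem for matroid bases \cite{Bry73,Gre73,Woo74}
was extended by Murota \cite{Mur18} to valuated matroids and \Mn-concave functions.
Since \Mn-concavity is the gross substitutes condition \cite{FY03,KC82},
this is a statement about two agents who share a valuation:
one of them can hand over any part of her bundle,
and receive something in return, with no loss in total value.
Recent refinements for two bases are found in \cite{OS25}.

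It is natural to ask how much such local exchanges can achieve
when there are many bundles. The question has been raised in two fields.
In economics, one asks how large the trading groups must be
for decentralized trade to reach an efficient allocation.
With divisible goods and money, pairs suffice under suitable assumptions \cite{Fel73}.
With indivisible goods, all agents may have to take part in one trade
\cite{EMST06,San98}.
In matroid theory, White \cite{Whi80} conjectured that two sequences of bases
with the same multiset union are connected by rearranging two bases at a time;
equivalently, that the toric ideal of a matroid is generated by quadrics.
This holds for graphic matroids \cite{Bla08}, strongly base orderable matroids \cite{LM14},
and several other classes \cite{Erc26}.
Its stronger forms, which ask for single-element exchanges or for a quadratic
Gr\"obner basis, are false \cite{BCLLM26,DFMR26,Lar26}.
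For general matroids, the published bounds on the number of bases
that must be rearranged at once grow with the rank $r$:
Laso\'n \cite{Las21} obtained $(r+3)!$, and Ercan \cite{Erc26} obtained $\max\{2,r\}$.

In this paper we treat the question for arbitrary \Mn-concave functions
and for agents of several types, requiring that the welfare never decrease.
We show that two agents of each type suffice,
except that three agents of one type may have to trade among themselves.
For two or more types this determines the necessary size of a coalition exactly.
For a single type we fall short by at most one:
we do not decide whether pairs can replace triples.
A positive answer would contain White's quadratic conjecture,
which is not settled here.

Section~\ref{SCresult} states the results and Section~\ref{SCproof} proves the main theorems.
Section~\ref{SCimpl} gives the implications in economics and algebra.
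The examples showing sharpness are in Section~\ref{SCsharp}.

\section{Results}
\label{SCresult}

Let $N$ be a set of $n$ items. We write $X+i$ for $X\cup\{i\}$ and $X-i$ for $X\setminus\{i\}$.
Consider a function $f:2^N\to\RR\cup\{-\infty\}$ whose effective domain
$\dom f=\{X\mid f(X)>-\infty\}$ is nonempty.
It is {\em \Mn-concave} \cite{Mdca} if, whenever $X,Y\in\dom f$ and $i\in X\setminus Y$,
either $f(X)+f(Y)\le f(X-i)+f(Y+i)$ or
\begin{equation}\label{exc}
 f(X)+f(Y)\le f(X-i+j)+f(Y+i-j)\quad\mbox{for some } j\in Y\setminus X .
\end{equation}
If (\ref{exc}) always holds, $f$ is a {\em valuated matroid} \cite{DW92}.
The maximizers of a valuated matroid are the bases of a matroid.

There are $k\ge2$ agents, and agent $i$ has an \Mn-concave function $f_i$ on $2^N$.
The agents are divided into $t$ {\em types},
and agents of the same type have the same function.
An {\em allocation} is a partition $\pi=(X_1,\dots,X_k)$ of $N$ with $X_i\in\dom f_i$ for all $i$.
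Its {\em welfare} is $W(\pi)=\sum_i f_i(X_i)$, and it is {\em optimal} if it maximizes $W$.
A {\em trade} by a coalition $S$ of agents replaces an allocation by another one
in which the agents outside $S$ keep their bundles.
The trade is {\em neutral} if it preserves $W$ and {\em improving} if it increases $W$.
An {\em exchange} is a trade by two agents of the same type.
We are concerned with the following coalitions:
\begin{quote}
{\bf (SMALL)} \
$S$ contains at most two agents of each type,
or $S$ consists of three agents of one type.
\end{quote}
A small coalition has at most $\max\{3,2t\}$ members.
Our main result is a local criterion for optimality.

\begin{theorem}\label{THimprove}
From any allocation that is not optimal,
at most $2k^2n^2$ neutral exchanges lead to an allocation
that admits an improving trade by a small coalition.
\end{theorem}
\begin{proof}
See Section~\ref{SCproofimprove}.
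\end{proof}

The optimal allocation to be reached can be prescribed.

\begin{theorem}\label{THreach}
Let $\pi$ be an allocation and $\pi^*$ an optimal allocation.
Then $\pi$ can be transformed into $\pi^*$ by a finite sequence of trades
by small coalitions, each of which is neutral or improving.
\end{theorem}
\begin{proof}
See Section~\ref{SCproofreach}.
\end{proof}

Neither the size of the coalitions (for $t\ge2$) nor the use of neutral exchanges can be improved upon.

\begin{proposition}\label{PRsharp}
For every $t\ge2$ there are $2t$ agents of $t$ types,
with finite-valued monotone \Mn-concave functions,
and an allocation from which no optimal allocation can be reached
by neutral or improving trades among fewer than $2t$ agents.
\end{proposition}

\begin{proposition}\label{PRneutral}
For every $k\ge2$ there are $k$ agents of one type and an allocation
that is not optimal but admits no improving trade by fewer than $k$ agents.
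\end{proposition}

Both propositions are proved in Section~\ref{SCsharp}.

Theorem~\ref{THreach} has an algebraic form.
Let $\omega_1,\dots,\omega_t$ be valuated matroids on $N$ and let $K$ be a field.
Let $I$ be the kernel of the homomorphism
\[
 K[\,y_{\tau,B}\mid 1\le \tau\le t,\ B\in\dom\omega_\tau\,]\longrightarrow
 K[z_1,\dots,z_t,\ x_i\ (i\in N)],
 \qquad y_{\tau,B}\longmapsto z_\tau\prod_{i\in B}x_i .
\]
Give $y_{\tau,B}$ the weight $\omega_\tau(B)$.
The initial form of a polynomial is the sum of its terms of least weight,
and $\init_\omega(I)$ is the ideal generated by the initial forms of the elements of $I$.

\begin{theorem}\label{THideal}
The ideal $\init_\omega(I)$ is generated in degree at most $\max\{3,2t\}$.
For every $t\ge2$ this bound is attained.
\end{theorem}
\begin{proof}
See Section~\ref{SCalgebra} and Remark~\ref{RMidealsharp}.
\end{proof}

For $t=1$, the ideal $\init_\omega(I)$ defines the union of toric varieties
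associated with a regular matroid subdivision of a base polytope.
If $\omega_1$ is constant on its domain, it is the toric ideal of the matroid itself.

\section{Proofs of Theorems \ref{THimprove} and \ref{THreach}}
\label{SCproof}

\subsection{Reduction to matroids}
\label{SCreduce}

We first pass to valuated matroids by the usual device of dummy items.
Let $D$ be a set of $(k-1)n$ new items and put $E=N\cup D$.
For an \Mn-concave $f$, define $\tilde f(Z)=f(Z\cap N)$ if $Z\subseteq E$ has $n$ elements,
and $\tilde f(Z)=-\infty$ otherwise.

\begin{lemma}\label{LMlift}
$\tilde f$ is a valuated matroid.
\end{lemma}
\begin{proof}
An \Mn-concave function is the projection of an M-concave function
\cite[Theorem 6.2]{Mdca}. For $X,Y\in\dom f$ this means:
\begin{itemize}
\item[(a)] for $i\in X\setminus Y$, either (\ref{exc}) holds,
or $|X|>|Y|$ and $f(X)+f(Y)\le f(X-i)+f(Y+i)$;
\item[(b)] if $|X|<|Y|$, then $f(X)+f(Y)\le f(X+j)+f(Y-j)$ for some $j\in Y\setminus X$.
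\end{itemize}
Let $Z,Z'\in\dom\tilde f$ and $i\in Z\setminus Z'$, and put $X=Z\cap N$, $Y=Z'\cap N$.
If $i\in N$, use (a); in its second case $Z'$ has more dummies than $Z$,
and we take a dummy $j\in Z'\setminus Z$.
If $i\in D$ and $|X|<|Y|$, use (b).
If $i\in D$ and $|X|\ge|Y|$, there is a dummy $j\in Z'\setminus Z$,
and exchanging $i$ with $j$ changes neither value.
\end{proof}

Padding every bundle to size $n$ turns an allocation of $N$
into an allocation of $E$ with the same welfare.
Deleting the dummies turns a trade on $E$ into a trade on $N$ by the same coalition.
Hence we may assume that $f_1,\dots,f_k$ are valuated matroids on a set $E$ with $|E|\le kn$.

Next, the optimal allocations are described by matroids.
This is the familiar existence of equilibrium prices.
Write $f[-p](X)=f(X)-\sum_{e\in X}p_e$.

\begin{lemma}\label{LMprice}
If an allocation exists, there is $p\in\RR^E$ such that an allocation
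$(X_1,\dots,X_k)$ is optimal if and only if $X_i\in\argmax f_i[-p]$ for every $i$.
\end{lemma}
\begin{proof}
The valuated matroid intersection theorem \cite{Mur96} states that,
for valuated matroids $F,G$ and a maximizer $Z$ of $F+G$ with finite value,
there is a vector $q$ such that $Z$ maximizes both $F[-q]$ and $G[+q]$.
Apply it on $\{1,\dots,k\}\times E$.
Here $F$ is the direct sum of the $f_i$, the function $G$ is $0$ on the sets
that contain exactly one pair $(i,e)$ for each $e$ and $-\infty$ elsewhere,
and $Z$ is an optimal allocation $(X_1,\dots,X_k)$.
Put $p_e=\max_i q_{(i,e)}$. Since $Z$ maximizes $G[+q]$,
we have $p_e=q_{(i,e)}$ for $e\in X_i$.
Since $X_i$ maximizes $f_i[-q_{(i,\cdot)}]$, it also maximizes $f_i[-p]$.
Finally, $\sum_i f_i[-p](Y_i)$ differs from the welfare of an allocation
$(Y_1,\dots,Y_k)$ by a constant. This gives the equivalence.
\end{proof}

Let $M_i$ be the matroid with base family $\argmax f_i[-p]$.
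Agents of the same type have the same matroid.
The optimal allocations are exactly the {\em base partitions},
that is, the partitions $(B_1,\dots,B_k)$ of $E$ in which $B_i$ is a base of $M_i$.

\subsection{Confining an augmenting path}
\label{SCkey}

We use the multiple exchange theorem \cite{Bry73,Gre73,Woo74}
(\cite[Theorem 2.2]{Mur18} for maximizers) in the following form:
for disjoint bases $A,C$ of a matroid and $X\subseteq A$, there is $Y\subseteq C$ such that
$(A\setminus X)\cup Y$ and $(C\setminus Y)\cup X$ are bases.
The next lemma is the core of the paper.
Steps 1 and 2 of its proof are the classical augmenting path argument
for matroid partition \cite{Edm65,Sch03}. The new part is Step 3.

\begin{lemma}\label{LMkey}
Let $M_1,\dots,M_k$ be matroids on $E$ and let $d$ be an agent.
Suppose that agents other than $d$ have equal matroids whenever they have the same type.
Let $\pi$ be a base partition, and let $g$ be an item that $d$ does not hold in $\pi$
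but holds in some base partition $\pi^*$.
Then there are base partitions $\sigma$ and $\sigma'$ such that
\begin{itemize}
\item[\rm (i)] $\sigma$ is obtained from $\pi$ through base partitions
by at most $|E|^2$ exchanges, none of which involves $d$;
\item[\rm (ii)] $d$ holds $g$ in $\sigma'$;
\item[\rm (iii)] apart from $d$, at most two agents of each type
have different bundles in $\sigma$ and $\sigma'$.
\end{itemize}
\end{lemma}
\begin{proof}
Denote the closure and the rank in $M_i$ by $\cl_i$ and $r_i$.
For a base partition $(B_1,\dots,B_k)$ with $g\notin B_d$,
define a digraph on $E$ and an extra vertex $s$, with the arcs
\begin{align*}
 x\to y &\quad\mbox{if } y\in B_i,\ x\in E\setminus B_i \mbox{ and } x\notin\cl_i(B_i-y)
 \mbox{ for some } i,\\
 s\to y &\quad\mbox{if } y\in B_d \mbox{ and } g\notin\cl_d(B_d-y).
\end{align*}
Thus the out-neighbors of $x$ in $B_i$ are the other elements of the fundamental circuit of $x$,
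and $s$ is a copy of $g$ that can enter only the bundle of $d$.
We say that $i$ {\em owns} the elements of $B_i$.

\smallskip
{\em Step 1: $g$ is reachable from $s$.}
Let $R\subseteq E$ be the set of reachable items and suppose $g\notin R$.
Then $B_i\cap R$ spans $R$ in $M_i$ for each $i$, and $B_d\cap R$ spans $R+g$ in $M_d$. Hence
\[
 |R|=r_d(R+g)+\sum_{i\ne d}r_i(R).
\]
But $\pi^*$ splits $R+g$ into independent sets, with $g$ in the set of $d$.
So the right-hand side is at least $|R|+1$, a contradiction.

\smallskip
{\em Step 2: Augmentation.}
Let $s=v_0,v_1,\dots,v_L=g$ be a shortest path. Note that $d$ owns $v_1$.
For each $l$, let the owner of $v_l$ give up $v_l$ and receive $v_{l-1}$,
where $v_0$ is read as $g$. The result is a partition of $E$ in which $d$ holds $g$.
There is no arc $v_{l-1}\to v_m$ with $m>l$.
So, for each agent, the items received and the items given up
have a unique perfect matching by arcs,
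and the new bundle is a base \cite[Theorem 39.13]{Sch03}.
Only the owners of $v_1,\dots,v_L$ change their bundles.

It therefore suffices to reach a base partition with a shortest path whose vertices are owned,
apart from $d$, by at most two agents of each type.

\smallskip
{\em Step 3: Changing the owners.}
Suppose that the present shortest path is not of this kind.
Let $j$ be the least index such that the owners of $v_1,\dots,v_j$
include three agents $a,b,c\ne d$ of one type.
Name them so that $c$ owns $v_j$ and $a$ does not own $v_{j-1}$.
Then $c$ owns none of $v_1,\dots,v_{j-1}$.
Write $\cl$ for the closure in the common matroid of $a$ and $c$.

Let $B_i^{h}$ be the set of elements of $B_i$ at distance at most $h$ from $s$.
By the definition of the arcs,
\begin{equation}\label{level}
 B_a^{h}\subseteq\cl(B_c^{h+1}),\qquad B_c^{h}\subseteq\cl(B_a^{h+1}).
\end{equation}
Apply the multiple exchange theorem to $B_a$, $B_c$ and $X=B_a^{j-2}$.
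We obtain $Y\subseteq B_c$ such that
\[
 A'=(B_a\setminus X)\cup Y,\qquad C'=(B_c\setminus Y)\cup X
\]
are bases. We give $A'$ to $a$ and $C'$ to $c$.

Put $H=B_c^{j-1}$ and $G=B_a^{j}$.
The independent set $(H\setminus Y)\cup X$ lies in $\cl(H)$ by (\ref{level}).
Hence $|Y\cap H|\ge|X|=|Y|$, so $Y\subseteq H$ and $\cl((H\setminus Y)\cup X)=\cl(H)$.
Now $Y\subseteq\cl(G)$ by (\ref{level}), and $X\subseteq G$,
so $\cl((G\setminus X)\cup Y)=\cl(G)$ as well. It follows that
\begin{equation}\label{hyper}
 \cl(C'-v)=\cl(B_c-v)\quad(v\in B_c\setminus H),\qquad
 \cl(A'-v)=\cl(B_a-v)\quad(v\in B_a\setminus G).
\end{equation}

We claim that every arc $v_{l-1}\to v_l$ is still an arc after the exchange.
Recall that $v_l$ was at distance $l$ from $s$.
There are four cases, according to the owner of $v_l$ before the exchange.
\begin{itemize}
\item The owner is neither $a$ nor $c$. Its bundle is unchanged, and so is the arc.
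\item The owner is $c$. Then $l\ge j$, so $v_l\notin H$, and the arc survives by (\ref{hyper}).
\item The owner is $a$ and $l\ge j+1$. Then $v_l\notin G$, and the arc survives by (\ref{hyper}).
\item The owner is $a$ and $l\le j$. Then $2\le l\le j-2$, since $a$ owns none of $v_1,v_{j-1},v_j$.
The item $v_{l-1}$ lies outside $B_a\cup B_c$.
Its fundamental circuit with respect to $B_a$ is contained in
$B_a^{l}+v_{l-1}\subseteq X+v_{l-1}$. As $X\subseteq C'$,
the same circuit is its fundamental circuit with respect to $C'$.
So the arc survives, and $v_l$ is now owned by $c$.
\end{itemize}
This proves the claim.

After the exchange, $a$ owns none of $v_1,\dots,v_j$.
Indeed, those it owned lie in $X$,
and $Y$ contains none of them because $Y\subseteq H$.
No agent other than $c$ has become an owner of one of these vertices.
Consequently, either the distance from $s$ to $g$ has decreased,
or the same path is still shortest and the index $j$ has increased or ceased to exist.
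In the first case we choose a new shortest path.
The bundle of $d$ never changes, so Step 1 continues to apply.
As $j\le L\le|E|$, the process ends after at most $|E|^2$ exchanges.
\end{proof}

\subsection{Proof of Theorem~\ref{THimprove}}
\label{SCproofimprove}

Lemma~\ref{LMkey} concerns optimal allocations only.
To apply it to an allocation that is not optimal,
we charge one agent a fee that just cancels the possible gain.
This is the device used in minimum mean cycle computations.

\begin{lemma}\label{LMfee}
Let $S$ be an inclusion-wise minimal coalition with an improving trade at $\pi$, and let $d\in S$.
After at most $|E|^2$ neutral exchanges there is an improving trade
by a coalition $S'\subseteq S$ such that $S'-d$ contains at most two agents of each type.
\end{lemma}
\begin{proof}
Discard the agents outside $S$ together with their items.
The restricted functions are valuated matroids, equal for agents of the same type.
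Write $\pi=(B_i)_{i\in S}$.
All bundles in $\dom f_d$ have the same size, so we can define
\[
 \varepsilon=\max\Big\{\frac{W(\rho)-W(\pi)}{|X_d\setminus B_d|}\ \Big|\
 \rho=(X_i)_{i\in S}\mbox{ is an allocation with } X_d\ne B_d\Big\}.
\]
By the minimality of $S$, no allocation with $X_d=B_d$ is better than $\pi$.
Since some allocation is better than $\pi$, the maximum exists and $\varepsilon>0$.

Replace $f_d(X)$ by $f_d(X)-\varepsilon|X\setminus B_d|$.
The added term is linear, so this is again a valuated matroid.
In the modified problem $\pi$ is optimal,
and so is an allocation $\pi^*$ attaining the maximum above.
Every optimal allocation $\rho=(X_i)_{i\in S}$ of the modified problem satisfies
\begin{equation}\label{gain}
 W(\rho)=W(\pi)+\varepsilon\,|X_d\setminus B_d| ,
\end{equation}
where $W$ is the original welfare.

Take the matroids $M_i$ given by Lemma~\ref{LMprice} for the modified problem.
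Only the function of $d$ was changed, so Lemma~\ref{LMkey} applies,
with $g\notin B_d$ an item that $d$ holds in $\pi^*$.
The exchanges from $\pi$ to $\sigma$ keep $B_d$, so they are neutral by (\ref{gain}).
In $\sigma'$ the agent $d$ holds $g$, so $W(\sigma')>W(\sigma)$ by (\ref{gain}).
Let $S'$ be the set of agents whose bundles differ in $\sigma$ and $\sigma'$.
\end{proof}

Now let $\pi$ be an allocation that is not optimal.
Apply Lemma~\ref{LMfee} to a minimal improving coalition and any of its members $d$.
At the resulting allocation, take a minimal improving coalition $S_1\subseteq S'$.
It has at most three agents of the type of $d$, and at most two of every other type.

If $S_1$ is not small, it contains three agents of the type of $d$
and an agent $d'$ of another type.
Apply Lemma~\ref{LMfee} again, to $S_1$ and $d'$.
The new improving coalition is a subset of $S_1$
with at most two agents of the type of $d$, so it is small.
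We have used at most $2|E|^2\le 2k^2n^2$ neutral exchanges. \qed

\subsection{Proof of Theorem~\ref{THreach}}
\label{SCproofreach}

There are finitely many allocations, so repeated use of Theorem~\ref{THimprove}
leads to an optimal one.
By Lemma~\ref{LMprice} it remains to prove the following:
for matroids $M_1,\dots,M_k$ that are equal within types,
any two base partitions $\pi=(B_i)$ and $\pi^*=(B_i^*)$
are connected through base partitions by trades of small coalitions.

We use induction on $k$.
If the set of all agents is small, one trade suffices.
Otherwise there are three agents $a,b,c$ of one type and a fourth agent $d$.
By the induction hypothesis, applied to the other agents and their items,
any trade that leaves some agent unchanged can be decomposed into trades of small coalitions.
Hence we are done if $B_d=B_d^*$,
and it suffices to show that otherwise $|B_d\cap B_d^*|$ can be increased.

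Let $J=B_d\cap B_d^*$ and $g\in B_d^*\setminus B_d$.
Apply Lemma~\ref{LMkey} with $M_d$ replaced by the matroid
whose bases are the bases of $M_d$ containing $J$.
Exchanges lead from $\pi$ to $\sigma$.
The trade from $\sigma$ to $\sigma'$ leaves one of $a,b,c$ unchanged, so it can be decomposed.
In $\sigma'$ the bundle of $d$ contains $J+g$, as required. \qed

\section{Implications in Economics and Algebra}
\label{SCimpl}

\subsection{Markets with gross substitutes}
\label{SCeco}

For finite-valued functions, \Mn-concavity is equivalent to the gross substitutes condition
\cite{FY03}, and also to the strong no complementarities condition of
Gul and Stacchetti \cite{GS99,Mur18}.
Suppose that utilities are quasi-linear in money.
With side payments, a neutral trade can be made to leave all its members indifferent,
and an improving trade can be made to benefit all of them.
Theorem~\ref{THreach} then says that every efficient allocation of the items
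is reachable by voluntary trade in groups of at most $\max\{3,2t\}$ agents.
In particular, replicating an economy does not increase this bound.

A second consequence is that a change of one item in the supply
need not affect many agents.

\begin{theorem}\label{THretain}
Let $e,e'\in N$ be distinct items such that both $N-e$ and $N-e'$ admit an allocation.
Then there are an optimal allocation of $N-e$ and an optimal allocation of $N-e'$
that differ in the bundles of at most two agents of each type.
\end{theorem}
\begin{proof}
Let $W_e$ and $W_{e'}$ be the two optimal values.
Add an agent $d$ with $\dom f_d=\{\{e\},\{e'\}\}$,
$f_d(\{e\})=-W_e$ and $f_d(\{e'\})=-W_{e'}$.
The optimal allocations of the enlarged problem are exactly
the optimal allocations of $N-e$, with $e$ given to $d$,
and those of $N-e'$, with $e'$ given to $d$.
Perform the reduction of Section~\ref{SCreduce}.
Then apply Lemma~\ref{LMkey} with $g=e'$ to an optimal allocation in which $d$ holds $e$.
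The allocations $\sigma$ and $\sigma'$ are as required.
\end{proof}

\begin{remark}\rm
Let all agents have the same function, equal to $0$ on the bases of a matroid and $-\infty$ elsewhere.
Theorem~\ref{THretain} then gives partitions of $N-e$ and $N-e'$ into $k$ bases
that share $k-2$ bases.
Laso\'n \cite{Las21} conjectured that one base can be shared.
Ercan \cite{Erc26} proved this for $3k\ge 2r$, where $r$ is the rank, and disproved it for $k=2$.
\end{remark}

\subsection{Proof of the bound in Theorem~\ref{THideal}}
\label{SCalgebra}

Call two monomials in the variables $y_{\tau,B}$ {\em compatible} if they have the same image.
Call a monomial {\em optimal} if no compatible monomial has greater weight.
The ideal $I$ is spanned by the differences of compatible monomials.
Hence $\init_\omega(I)$ is spanned by the monomials that are not optimal
and the differences of compatible optimal monomials.

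Fix a class of compatible monomials.
Introduce one agent of type $\tau$ for each factor $z_\tau$ of their common image,
and one copy of the item $i$ for each factor $x_i$.
An agent of type $\tau$ values a set of copies of distinct items
by $\omega_\tau$ of the underlying set, and any other set by $-\infty$.
This function is a valuated matroid. Indeed, a copy can be exchanged with
another copy of the same item if the second set contains one,
and otherwise we apply (\ref{exc}) to the underlying sets.
Every allocation gives a monomial of the class, every monomial of the class arises in this way,
and the welfare is the weight.

Let $I'\subseteq\init_\omega(I)$ be the ideal generated by
the initial forms of the binomials of $I$ of degree at most $\max\{3,2t\}$.
A trade by a small coalition replaces a monomial $wu$ by $wu'$,
where $u-u'$ is such a binomial (or zero).
If the trade is neutral, then $u-u'\in I'$. If it is improving, then $u\in I'$.

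Apply Theorem~\ref{THreach} to a monomial $m$ and a compatible optimal monomial $m^*$.
If $m$ is optimal, all trades are neutral and $m-m^*\in I'$.
Otherwise the trades up to the first improving one show that $m\in I'$.
Thus $I'=\init_\omega(I)$. \qed

\section{Proofs of Propositions \ref{PRsharp} and \ref{PRneutral}}
\label{SCsharp}

\subsection{Proof of Proposition \ref{PRsharp}}

We need a matroid in which two bases must change together.
Binary examples of this kind, of every rank at least four,
are due to Ercan \cite[Theorem 14.1]{Erc26};
compare also the blocks in Larson's example \cite{Lar26}.
We give one with a proof.

Regard the nonzero vectors of $\FF_2^3$ as the points of the Fano plane,
and fix a line $\{\alpha,\beta,\gamma\}$.
Let $Z$ consist of the seven points and two more elements $e,e'$.
Let $M$ be the matroid on $Z$ represented in $\FF_2^3\times\FF_2$ as follows.
The elements $e$ and $e'$ are both represented by $(0,1)$.
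A point $v$ is represented by $(v,1)$ if $v\in\{\beta,\gamma\}$, and by $(v,0)$ otherwise.

\begin{lemma}\label{LMgadget}
Each of $Z-e$ and $Z-\alpha$ can be partitioned into two bases of $M$,
but no base occurs both in a partition of $Z-e$ and in a partition of $Z-\alpha$.
\end{lemma}
\begin{proof}
A non-collinear triple of points together with $e$ or $e'$ is a base.
For $Z-e$, take a line $\ell$ with $\beta\in\ell$ and $\alpha\notin\ell$, and a point $v\notin\ell$.
The vectors of $\ell$ sum to $(0,1)$, so $\ell+v$ is a base.
The other three points are not collinear, and they form a base with $e'$.
For $Z-\alpha$, let $\{\alpha,u_i,u_i'\}$ $(i=1,2,3)$ be the lines through $\alpha$,
and take $\{e,u_1,u_1',u_2\}$ and $\{e',u_2',u_3,u_3'\}$.

Suppose that $B$, $(Z-e)\setminus B$ and $(Z-\alpha)\setminus B$ are bases, with $e,\alpha\notin B$.
The last of these contains $e$, so $e'\in B$.
Thus $B-e'$ is a non-collinear triple, and $R=(Z-e)\setminus B$ consists of the other four points.
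The set $R$ contains a line, formed by the pairwise sums of that triple.
Since $R-\alpha+e$ is a base, this line passes through $\alpha$.
It therefore contains both or neither of $\beta$ and $\gamma$, and its vectors sum to zero.
This contradicts the independence of $R$.
\end{proof}

Let $t\ge2$ and read indices modulo $t$.
Take items $p_1,\dots,p_t$ and disjoint sets $G_1,\dots,G_t$ of seven further items each,
so that there are $8t$ items.
Let $M_\tau$ be a copy of $M$ on $G_\tau+p_\tau+p_{\tau+1}$,
with $p_\tau$ in the role of $e$ and $p_{\tau+1}$ in the role of $\alpha$.
All other items are loops of $M_\tau$.
There are two agents of type $\tau$.
They value a set $X$ by twice its rank in $M_\tau$,
plus a bonus of $1$ if $\tau=1$ and $p_2\in X$.
These functions are finite-valued and monotone.
They are \Mn-concave, because matroid rank functions are
and adding a linear function preserves the property.

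An allocation in which some bundle is dependent has welfare at most $2(8t-1)+1=16t-1$.
If all $2t$ bundles are independent, each has four items and is a base.
The agents of type $\tau$ then hold $G_\tau$ and exactly one of $p_\tau,p_{\tau+1}$.
So either every type $\tau$ holds $p_\tau$, and the welfare is $16t$,
or every type $\tau$ holds $p_{\tau+1}$, and the welfare is $16t+1$.
Both kinds of base partitions exist by Lemma~\ref{LMgadget}.

Start from one of the first kind.
A sequence of neutral or improving trades that reaches an optimal allocation
must contain a single trade from the first kind to the second.
By Lemma~\ref{LMgadget}, no agent keeps her bundle in that trade. \qed

\begin{remark}\rm\label{RMidealsharp}
Let $\omega_\tau$ be $0$ on the bases of $M_\tau$ and $-\infty$ elsewhere,
so that $\init_\omega(I)=I$.
The base partitions above form one class of compatible monomials of degree $2t$.
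A monomial of the first kind and one of the second kind never share a variable.
Their difference is therefore not in the ideal generated by the elements of $I$ of smaller degree.
This proves the last assertion of Theorem~\ref{THideal}.
\end{remark}

\subsection{Proof of Proposition \ref{PRneutral}}

Take items $x_{ij}$ $(1\le i,j\le k)$ and slots $1,\dots,k$, read modulo $k$.
The item $x_{ij}$ fits slot $j$, and the item $x_{jj}$ also fits slot $j+1$.
Placing $x_{kk}$ in slot $1$ has weight $1$, and all other placements have weight $0$.
Let $f(X)$ be the maximum weight of a bijection from $X$ to the slots
in which every item fits its slot, and $-\infty$ if there is none.
Such assignment functions are valuated matroids \cite{Mspr}.

Give all $k$ agents the function $f$, and let agent $i$ hold $X_i=\{x_{i1},\dots,x_{ik}\}$.
The only admissible bijection for $X_i$ puts $x_{ij}$ in slot $j$, so the welfare is $0$.
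If every $x_{jj}$ is put in slot $j+1$ instead, each slot still receives $k$ items.
Handing these out, one to each agent, gives an allocation of welfare $1$.

Conversely, in any allocation of positive welfare $x_{kk}$ is put in slot $1$.
Each slot receives exactly $k$ items in total,
so $x_{11}$ is put in slot $2$, then $x_{22}$ in slot $3$, and so on.
Since $x_{ii}$ is not in slot $i$, agent $i$ does not hold $X_i$.
Thus every improving trade involves all $k$ agents. \qed

\end{document}
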